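\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\let\ep=\varepsilon

\title[Residual Hessian mass]{On the residual mass and the fundamental solutions of complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass that the complex $m$-Hessian operator on $\bC^n$, $1<m<n$, puts on an isolated singularity. We prove that it is the $m$-th power of the Lelong number if the function is $o(|z|^{-2(n-m)/(m-1)})$ on a sequence of spheres. This condition is sharp. At the critical rate, every smooth hypersurface of $\bC\bP^{n-1}$ produces $S^1$-invariant fundamental solutions with any smaller Lelong number, zero included. Hence the zero mass property, B\^ocher's theorem and the uniqueness of the Green function all fail for these operators, and all hold below the critical rate.
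\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a $C^2$ function on a domain in $\bC^n$, and let $\sigma_k(u'')$ be the $k$-th elementary symmetric function of the eigenvalues of $u'':=(u_{j\bar k})$. The function is \emph{$m$-subharmonic} if $\sigma_k(u'')\ge0$ for $k\le m$. Its Hessian measure is
$$H_m(u):=(dd^cu)^m\wedge\omega_e^{n-m},\qquad d^c:=\tfrac{i}{2\pi}(\bar\partial-\partial),\quad \omega_e:=\tfrac12dd^c|z|^2 .$$
The cases $m=1$ and $m=n$ are the Laplace and Monge-Amp\`ere operators. \emph{We assume $1<m<n$ throughout.}

Starting with B\l ocki \cite{Bl}, this operator has been extended to non-smooth functions, cf. \cite{SA}, \cite{DK}, \cite{Lu} and \cite{WW}. In particular it acts on $m$-subharmonic functions that are locally bounded outside the origin. The radial fundamental solution is
$$K:=-\frac{1}{\gamma}|z|^{-\gamma},\qquad \gamma:=\frac{2(n-m)}{m},\qquad H_m(K)=\delta_0 .$$
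An isolated singularity has a \emph{residual mass} and a \emph{Lelong number},
$$\tau_u:=H_m(u)(\{0\}),\qquad \nu_u:=\lim_{r\to0}\frac{\max_{|z|=r}u}{K(r)},$$
and one always has $\tau_u\ge\nu_u^m$. Two basic questions arise.

\begin{question}\label{q1}
Is $\tau_u=\nu_u^m$? Does $\nu_u=0$ at least imply $\tau_u=0$?
\end{question}

\begin{question}\label{q2}
Is every such solution of $H_m(u)=\delta_0$ equal to $K+O(1)$? In particular, is the solution on the unit ball with zero boundary values unique?
\end{question}

For the Laplacian, Question \ref{q2} is B\^ocher's theorem. The answer is also positive for the real Hessian operators \cite{La}, \cite{TW}, and B\^ocher's theorem holds for homogeneous uniformly elliptic equations \cite{ASS}. For $m=n$ uniqueness fails \cite{De}, and the second half of Question \ref{q1} is the zero mass conjecture of Guedj and Rashkovskii. That conjecture holds under toric symmetry \cite{Ra01} and under circular symmetry \cite{Li}, \cite{HLX}; see also \cite{DLLWZ}. Li and Xia \cite{LX} recently disproved it in general.

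The Monge-Amp\`ere examples say nothing about $m<n$. Indeed, for plurisubharmonic $u$ the closed positive current $(dd^cu)^m$ has positive dimension, so $\tau_u=0$. Moreover, Harvey and Lawson \cite{HL18} proved that every blow-up of an $m$-subharmonic function is a multiple of $K$, as in the real case. Their uniqueness theorem for Green functions \cite{HL16} assumes the asymptotic behavior at the pole. To our knowledge, both questions have been open for all $1<m<n$.

We show that the answers are governed by a second exponent. Put
$$L:=-\frac1\beta|z|^{-\beta},\qquad \beta:=\frac{2(n-m)}{m-1}>\gamma,\qquad
\lambda_u:=\liminf_{r\to0}\frac{\inf_{|z|=r}u}{L(r)}\in[0,+\infty].$$
On a complex hyperplane through the origin, $L$ is the fundamental solution of the $(m-1)$-Hessian operator. The number $\lambda_u$ measures the worst direction, like the maximal directional Lelong number of \cite{Li}. Our first result answers both questions in the negative, even under circular symmetry.

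\begin{theorem}[Theorem \ref{thm-ex}]\label{i1}
Let $P$ be a homogeneous polynomial of degree $\ell\ge1$ with $dP\neq0$ outside the origin. Let $\nu\ge0$ and $a,\lambda>0$. There is an $S^1$-invariant $m$-subharmonic function $g$ on the unit ball, continuous outside the origin and with zero boundary values, such that
$$H_m(g)=(\nu^m+a\ell\lambda^{m-1})\,\delta_0,\qquad \nu_g=\nu,\qquad\lambda_g=\lambda .$$
At the origin it is asymptotic to $\nu K+\max\{a\log|P|,\lambda L\}$.
\end{theorem}

The starting point is the idea of Long Li \cite{Li}: use the Hopf fibration to view an $S^1$-invariant function as a curve $u_t$, $t=\log|z|$, of functions on projective space, and split its mass into a radial term and angular terms. The Hessian version of his formula (Theorem \ref{thm-dec}) begins with
$$e^{m\gamma t}\int\dot u_t^m\,\omega^{n-1}+m\,e^{(m-1)\beta t}\int\dot u_t^{m-1}\,dd^cu_t\wedge\omega^{n-2}+\cdots .$$
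The second term survives if $\dot u_t$ has size $e^{-\beta t}$ on a set carrying a fixed amount of $dd^cu_t$. A very thin tube around a divisor is such a set, and the Lelong number does not see it.

Conversely, no extra mass can appear below this rate. Here no symmetry is needed.

\begin{theorem}[Theorem \ref{thm-gap}]\label{i2}
If $u$ is $m$-subharmonic near the origin and locally bounded outside it, then
$$\lambda_u=0\ \Rightarrow\ \tau_u=\nu_u^m .$$
\end{theorem}

For solutions of the equation this becomes a dichotomy.

\begin{theorem}[Theorem \ref{thm-bo}]\label{i3}
Suppose in addition that, outside the origin, $H_m(u)$ has a density in $L^p$ with $p>n/m$. Then
$$\lambda_u=0\iff \tau_u=\nu_u^m\iff u=\nu_uK+O(1).$$
\end{theorem}

Together, Theorems \ref{i1} and \ref{i3} determine all triples of non-negative real numbers $(\nu,\lambda,\tau)$ that occur for solutions of $H_m(u)=\tau\delta_0$. They are those with $\lambda=0$, $\tau=\nu^m$, and those with $\lambda>0$, $\tau>\nu^m$. We do not classify the individual solutions with $\lambda>0$.

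Finally, the construction applies to other equations for the eigenvalues of $u''$, for instance the one attached to $(n-1)$-plurisubharmonic functions. For convex semialgebraic cones we prove that B\^ocher's theorem holds exactly when the equation is uniformly elliptic (Theorem \ref{thm-cone}).

Besides the idea of \cite{Li}, we borrow the use of the Alexandrov-Bakelman-Pucci estimate with a $\cC$-subsolution from B\l ocki \cite{Bl2} and Sz\'ekelyhidi \cite{Sz}. Section \ref{s2} adapts arguments of Demailly \cite{De}, Rashkovskii \cite{Ra06} and Harvey-Lawson \cite{HL18}.

\section{$m$-subharmonic functions with isolated singularity}\label{s2}

We write $B_R$, $B_R^*$ and $S_R$ for the ball, the punctured ball and the sphere of radius $R$ about the origin.

\subsection{The cones}
Let $\Gamma_k$ be the closed cone of Hermitian forms with $\sigma_1,\dots,\sigma_k\ge0$. We use its standard properties. It is convex and contains the non-negative forms. Its interior is given by the strict inequalities. Restriction to a complex hyperplane maps $\Gamma_k$ into $\Gamma_{k-1}$. For $A\in\Gamma_k$, $N\ge0$, $s\ge0$ and $j\le k$,
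\begin{equation}\label{e-mon}
\sigma_j(A+N)\ge\sigma_j(A),\qquad \sigma_j(A+sI)\ge s^j .
\end{equation}
Let $\cC$ be the convex cone of forms on $\bC^n$ whose restriction to every complex hyperplane lies in $\Gamma_{m-1}$. The norm of a form is its operator norm.

\begin{lemma}\label{lem-lin}
Suppose $|A|\le C_0$ and $A-sI\in\cC$, where $0<s\le1$. There is $C_1=C_1(n,C_0)$ such that every $N\ge0$ with $|N|\ge C_1s^{1-m}$ satisfies $\sigma_k(A+N)\ge1$ for $1\le k\le m$.
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $N\ge|N|\,ee^*$. For $k\le m$,
$$\sigma_k(A+|N|ee^*)=\sigma_k(A)+|N|\,\sigma_{k-1}(A|_{e^\perp})\ge-C+|N|s^{m-1}\ge1 .$$
Now apply (\ref{e-mon}).
\end{proof}

For $p>0$ put $K_p:=-|z|^{-p}/p$, so that $K=K_\gamma$ and $L=K_\beta$. The eigenvalues of $K_p''$ are $\frac12|z|^{-p-2}(1,\dots,1,-p/2)$. Its restriction to a hyperplane $E$ has eigenvalues
\begin{equation}\label{e-eig}
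\tfrac12|z|^{-p-2}\Big(1,\dots,1,\,-\tfrac p2+(1+\tfrac p2)\operatorname{dist}(z/|z|,E)^2\Big).
\end{equation}
In $q$ variables, $\sigma_k(1,\dots,1,-x)$ has the sign of $\frac{q-k}{k}-x$. Hence, outside the origin:
\begin{itemize}
\item $K''\in\Gamma_m$, with $\sigma_m(K'')=0$ and $\sigma_{m-1}(K'')>0$;
\item $K_p''$ is in the interior of $\cC$ for $p<\beta$;
\item $L''\in\cC$, and $L''|_E\in\partial\Gamma_{m-1}$ when $z\in E$.
\end{itemize}

\subsection{The residual mass}
A subharmonic function is $m$-subharmonic if its mollifications are. We use the following known facts; see \cite{Bl}, \cite{SA}, \cite{DK}, \cite{Lu} for (a)--(d), and \cite{LiSY} for (e).

\begin{enumerate}
\item[(a)] On locally bounded $m$-subharmonic functions, $H_m$ and its mixed versions are positive measures. They are continuous along locally uniformly bounded monotone sequences. Two such functions that agree near $S_r$ have the same mass on $B_r$. Integration by parts is valid for bounded functions on $B_1$ with zero boundary values and finite total mass.
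\item[(b)] Let $u,v$ be bounded and $m$-subharmonic on a bounded open set $D$. If $H_m(u)\le H_m(v)$ and $\liminf_{z\to\partial D}(u-v)\ge0$, then $u\ge v$.
\item[(c)] A locally bounded $u$ satisfies $H_m(u)=0$ if and only if it is \emph{maximal}. This means that if $D$ is relatively compact, $v$ is $m$-subharmonic near $\overline D$ and $v\le u$ on $\partial D$, then $v\le u$ in $D$.
\item[(d)] If $u$ is $m$-subharmonic, $\phi$ is smooth and $u-\phi$ has a local maximum at $z$, then $\phi''(z)\in\Gamma_m$.
\item[(e)] On a ball, the equation $\sigma_m(h'')=\mathrm{const}>0$ with smooth boundary data has an $m$-subharmonic solution, smooth up to the boundary.
\end{enumerate}

\begin{defn}
The family $\cS(B_R)$ consists of the $m$-subharmonic functions on $B_R$ that are locally bounded on $B_R^*$.
\end{defn}

For $u\in\cS(B_R)$ and $r<R$, the mass of $H_m(\max\{u,-k\})$ on $B_r$ is independent of $k$ for large $k$, by (a). This number is $H_m(u)(B_r)$, and it decreases to $\tau_u$ as $r\to0$. If $u$ is smooth near $S_r$, mollification and Stokes' theorem give
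\begin{equation}\label{e-st}
H_m(u)(B_r)=\int_{S_r}d^cu\wedge(dd^cu)^{m-1}\wedge\omega_e^{n-m}.
\end{equation}

\begin{lemma}\label{lem-cmp}
If $u,v\in\cS(B_R)$ and $u\le v+C$ near the origin, then $\tau_u\ge\tau_v$.
\end{lemma}

\begin{proof}
Fix $r<R$ and $\ep>0$. For large $C'$, the function $\max\{u+\ep K,v-C'\}$ equals $u+\ep K$ near $S_r$. It equals $v-C'$ near the origin. So $\tau_v\le H_m(u+\ep K)(B_r)$, and the right side is a polynomial in $\ep$. Let $\ep\to0$ and then $r\to0$.
\end{proof}

\subsection{The Lelong number}
Since $K$ is maximal outside the origin, $\max_{S_r}u$ is a non-decreasing convex function of $K(r)$. Thus $\nu_u$ exists and is finite, and
\begin{equation}\label{e-up}
u\le\nu_u\,(K-K(r))+\max_{S_r}u\quad\text{on }B_r^* .
\end{equation}
Lemma \ref{lem-cmp} now gives $\tau_u\ge\nu_u^m$. The next statement is contained in \cite{HL18}.

\begin{lemma}\label{lem-tan}
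As $r\to0$, the functions $u^{[r]}(z):=r^\gamma u(rz)$ converge to $\nu_uK$ in $L^1_{loc}(\bC^n)$.
\end{lemma}

\begin{proof}
For each $\rho>0$ we have $\max_{S_\rho}u^{[r]}\to\nu_uK(\rho)$. So the family is precompact in $L^1_{loc}$, and any limit $U$ is $m$-subharmonic with $U\le\nu_uK$ outside the origin. By Hartogs' lemma, equality holds somewhere on $S_1$.

Let $\mathcal L$ be the linearization of $\sigma_m$ at $K''$. It is elliptic because $K''$ is interior to $\cC$. We have $\mathcal LK=0$. Also $\mathcal L\phi\ge0$ whenever $\phi''\in\Gamma_m$, since $\sigma_m(K''+\ep\phi'')\ge0=\sigma_m(K'')$. By (d), $U-\nu_uK$ is a viscosity subsolution for $\mathcal L$. The strong maximum principle gives $U=\nu_uK$.
\end{proof}

\subsection{The Green function of a singularity}
Put $G:=K-K(1)$, and let $u\in\cS(B_R)$. Fix $r<\min\{R,1\}$, a large $A$, and $C=-AG(3r/4)$. Use $u-C$ on $B_{r/2}$, the function $\max\{u-C,AG\}$ on $B_r\setminus B_{r/2}$, and $AG$ outside $B_r$. This defines a negative function $\tilde u\in\cS(B_1)$ with zero boundary values. Set
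\begin{equation}\label{e-gj}
g_j:=\sup\big\{v\ m\text{-subharmonic on }B_1:\ v\le\min\{\tilde u+j,0\}\big\},\qquad g:=(\lim_jg_j)^* .
\end{equation}
We call $g$ the \emph{Green function} of $u$.

\begin{lemma}\label{lem-gr}
We have $\tilde u\le g\le\nu_uG$ on $B_1^*$, $\nu_g=\nu_u$ and $H_m(g)=\tau_u\delta_0$. If $H_m(u)\le H_m(w)$ on $B_R^*$ for a bounded $m$-subharmonic $w$, then $g=u+O(1)$ near the origin.
\end{lemma}

\begin{proof}
The obstacle is upper semicontinuous, so $g_j$ is $m$-subharmonic, and $\tilde u\le g_j\le\tilde u+j$. Hence $\nu_{g_j}=\nu_u$ and $\tau_{g_j}=\tau_u$. The first two claims follow from (\ref{e-up}).

The obstacle vanishes outside a ball $B_{r_j}$ with $r_j\to0$. So $g_j$ is maximal on $B_1\setminus\overline B_{r_j}$, and $H_m(g)=0$ on $B_1^*$ by (a). Lemma \ref{lem-cmp} gives $\tau_g\le\tau_u$. Take a cut-off function $\chi\ge0$ on $B_1$ equal to $1$ on $B_{1/2}$, and take $k$ with $\tilde u>-k$ outside $B_{1/4}$. Then
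$$\tau_g=\int\chi\,H_m(\max\{g,-k\})=\lim_j\int\chi\,H_m(\max\{g_j,-k\})\ge\tau_u .$$

For the last claim, choose $C$ with $w-C\le u$ near $S_r$. For any $j$ and $\ep>0$, the function $g_j+w+\ep K-C$ is at most $u$ near $S_r$ and near the origin. Its Hessian measure dominates $H_m(u)$ on $B_r^*$. By (b) it is at most $u$ on $B_r^*$. Let $\ep\to0$ and $j\to\infty$.
\end{proof}

\section{The decomposition formula}

Put $t:=\log|z|$ and $\eta:=d^ct$. Then $d\eta$ is the pull-back of the Fubini-Study form $\omega$ of $\bC\bP^{n-1}$, with $\int\omega^{n-1}=1$. The form $\eta$ has integral $1$ on each Hopf circle, and
$$\omega_e=e^{2t}(\omega+2\,dt\wedge\eta).$$
A function with $u(e^{i\vartheta}z)=u(z)$ is a family $u_t$ of functions on $\bC\bP^{n-1}$. We write $\dot u_t$ for its derivative in $t$. The Monge-Amp\`ere case of the following formula is due to Li \cite{Li} for $n=2$, and to He, Li and Xu \cite{HLX} in general.

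\begin{theorem}\label{thm-dec}
Let $u\in\cS(B_R)$ be $S^1$-invariant and smooth on $B_R^*$. For $r=e^t<R$,
\begin{equation}\label{e-dec}
H_m(u)(B_r)=r^{2(n-m)}\sum_{k=0}^{m-1}\binom mk\int_{\bC\bP^{n-1}}\dot u_t^{\,m-k}\,(dd^cu_t)^k\wedge\omega^{n-1-k}.
\end{equation}
\end{theorem}

\begin{proof}
The projection to $\bC\bP^{n-1}$ is holomorphic, so $d^cu=\dot u_t\eta+d^cu_t$. On $S_r$ we get $\omega_e=r^2\omega$ and
$$dd^cu=\Theta+d\dot u_t\wedge\eta,\qquad \Theta:=\dot u_t\omega+dd^cu_t .$$
Only terms with exactly one factor $\eta$ contribute to (\ref{e-st}). Integrating over the Hopf circles,
$$H_m(u)(B_r)=r^{2(n-m)}\int\Big(\dot u_t\Theta^{m-1}-(m-1)\,d\dot u_t\wedge d^cu_t\wedge\Theta^{m-2}\Big)\wedge\omega^{n-m}.$$
Let $I_k$ be the $k$-th integral in (\ref{e-dec}). The first term gives $\sum_k\binom{m-1}{k}I_k$. For $1\le k\le m-1$, Stokes' theorem gives
$$-\int\dot u_t^{\,m-1-k}\,d\dot u_t\wedge d^cu_t\wedge(dd^cu_t)^{k-1}\wedge\omega^{n-1-k}=\frac{I_k}{m-k}.$$
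So the second term gives $I_k$ with coefficient $\frac{m-1}{m-k}\binom{m-2}{k-1}=\binom{m-1}{k-1}$. Adding the two proves the formula.
\end{proof}

\section{The residual mass along a hypersurface}

Fix $P,\nu,a,\lambda$ as in Theorem \ref{i1}, and put
$$v:=\frac\lambda aL,\qquad V:=\frac a2\log\big(|P|^2+e^{2v}\big),\qquad\theta:=\frac{e^{2v}}{|P|^2+e^{2v}} .$$
Then $V=\max\{a\log|P|,\lambda L\}+O(1)$. We write $r=|z|$, and $O(r^\infty)$ denotes a quantity that is $O(r^N)$ for every $N$.

\subsection{Two barriers}

\begin{lemma}\label{lem-bar}
There is $R\in(0,1)$ such that $V''+I\in\Gamma_m$ and $V''-I\notin\Gamma_m$ for $0<|z|\le R$.
\end{lemma}

\begin{proof}
Differentiation gives
$$V''=a\theta\,(v''+N),\qquad N_{j\bar k}:=\frac{\xi_j\bar\xi_k}{2(|P|^2+e^{2v})},\qquad \xi:=\partial P-2P\,\partial v .$$

Suppose first that $|P|\ge e^{v/2}$. Then $\theta\le e^{v}$, so $a\theta v''=O(r^\infty)$. Hence $V''+I$ is positive definite. On a hyperplane contained in $\ker\xi$, the form $V''-I$ is negative definite. As $m\ge2$, it is not in $\Gamma_m$.

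Now suppose that $|P|<e^{v/2}$. Then $\xi=\partial P+O(r^\infty)$, so $|\xi|\ge cr^{\ell-1}$ and $|N|\ge cr^{2\ell-2}e^{-v}$. This exceeds every power of $1/r$. Apply Lemma \ref{lem-lin} to $r^{\beta+2}(v''+I/a)$ and $r^{\beta+2}N$, with $s=r^{\beta+2}/a$. It gives $v''+I/a+N\in\Gamma_m$ for small $r$. Therefore
$$V''+I=a\theta\,(v''+I/a+N)+(1-\theta)I\in\Gamma_m .$$
By Euler's identity, $\sum z_j\xi_j=(\ell-\dot v)P=O(r^\infty)$. So $z/|z|$ is at distance $O(r^\infty)$ from the hyperplane $E:=\ker\xi$. By (\ref{e-eig}), the form $V''|_E=\lambda\theta L''|_E$ is within $O(r^\infty)$ of $\partial\Gamma_{m-1}$. Thus $(V''-I)|_E\notin\Gamma_{m-1}$, and $V''-I\notin\Gamma_m$.
\end{proof}

\subsection{The mass}
The function
\begin{equation}\label{e-u}
u:=\nu K+V+|z|^2
\end{equation}
is $m$-subharmonic on $B_R^*$ and tends to $-\infty$ at the origin. Hence $u\in\cS(B_R)$.

\begin{prop}\label{prop-mass}
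We have $\nu_u=\nu$, $\lambda_u=\lambda$ and $\tau_u=\nu^m+a\ell\lambda^{m-1}$.
\end{prop}

\begin{proof}
The first two equalities hold because $\max_{S_r}V=O(|\log r|)$, $\min_{S_r}V=\lambda L(r)$ and $K=o(L)$.

Let $\varphi:=\log|P|-\ell t$. This is a function on $\bC\bP^{n-1}$, and $dd^c\varphi=-\ell\omega$ outside $\{P=0\}$. We have $d^cu_t=a(1-\theta)d^c\varphi$, and so
$$dd^cu_t=a\,\Xi-a\ell(1-\theta)\,\omega,\qquad \Xi:=-d\theta\wedge d^c\varphi=2\theta(1-\theta)\,d\varphi\wedge d^c\varphi .$$
The form $\Xi$ is smooth and non-negative, and $\Xi^2=0$. Moreover
\begin{equation}\label{e-dot}
\dot u_t=\nu r^{-\gamma}+\lambda\theta r^{-\beta}+O(1).
\end{equation}
We have $\theta\le e^{v-\ell t}e^{-\varphi}$, and $e^{-\varphi}$ is integrable since $dP\ne0$. Hence $\int\theta\,\omega^{n-1}=O(r^\infty)$. Stokes' theorem for the smooth form $(1-\theta^{j+1})\,d^c\varphi\wedge\omega^{n-2}$ then gives, for $j\ge0$,
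\begin{equation}\label{e-mom}
\int\theta^j\,\Xi\wedge\omega^{n-2}=\frac{\ell}{j+1}\int(1-\theta^{j+1})\,\omega^{n-1}\longrightarrow\frac{\ell}{j+1}.
\end{equation}

Expand (\ref{e-dec}) in $\Xi$, and note that $2(n-m)=m\gamma=(m-1)\beta$. In the terms without $\Xi$, the summand $\lambda\theta r^{-\beta}$ of (\ref{e-dot}) contributes $O(r^\infty)$. So these terms tend to $\nu^m$ for $k=0$, and are $O(r^{k\gamma})$ for $k\ge1$.

In the terms with $\Xi$, we use $\dot u_t=r^{-\beta}(\lambda\theta+o(1))$, which holds uniformly. By (\ref{e-mom}) these terms are $O(r^{(k-1)\beta})$. Only $k=1$ survives, and its limit is
$$m\,a\lambda^{m-1}\lim_{r\to0}\int\theta^{m-1}\,\Xi\wedge\omega^{n-2}=a\ell\lambda^{m-1}.$$
\end{proof}

\subsection{Fundamental solutions}

\begin{theorem}\label{thm-ex}
There is a unique $g\in\cS(B_1)$ that is maximal on $B_1^*$, has zero boundary values, and satisfies
\begin{equation}\label{e-as}
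\lim_{z\to0}\frac{g}{\nu K+\max\{a\log|P|,\lambda L\}}=1 .
\end{equation}
It is continuous on $B_1^*$ and invariant under every unitary map preserving $|P|$. Moreover $\nu_g=\nu$, $\lambda_g=\lambda$ and $H_m(g)=(\nu^m+a\ell\lambda^{m-1})\delta_0$.
\end{theorem}

\begin{proof}
Let $g$ be the Green function of (\ref{e-u}), with approximants $g_j$ as in (\ref{e-gj}). Lemma \ref{lem-gr} and Proposition \ref{prop-mass} give its Hessian measure and the bound $g\ge u-C$. We need an upper bound for $g_j$ that is independent of $j$.

For $\ep>0$, the function $g_j+\ep K-(V-|z|^2)$ tends to $-\infty$ at the origin. By (d) and Lemma \ref{lem-bar}, it has no local maximum in $B_R^*$. Since $g_j\le0$ on $S_R$, letting $\ep\to0$ gives
\begin{equation}\label{e-gV}
g_j\le V+C\quad\text{on }B_R^* .
\end{equation}
Next let $0<\ep<1$ and $D:=\{z\in B_R^*:a\log|P|>\lambda L\}$. The function $h:=\nu K+(1-\ep)a\log|P|$ is maximal near $\overline D\setminus\{0\}$. On $D$ we have $g_j-h\le\ep a\log|P|+C_j$, which tends to $-\infty$ at the origin. Where $a\log|P|=\lambda L$, (\ref{e-gV}) gives
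$$g_j-h\le\ep\lambda L-\nu K+C\le C_\ep .$$
A bound of this kind is clear on $\overline D\cap S_R$. Hence $g_j\le h+C_\ep$ on $D$. On $B_R^*\setminus D$ we have $g_j\le\lambda L+C\le\nu K+(1-\ep)\lambda L+C_\ep$. Altogether
$$g\le\nu K+(1-\ep)\max\{a\log|P|,\lambda L\}+C_\ep .$$
This proves (\ref{e-as}), and hence gives the values of $\nu_g$ and $\lambda_g$.

If $g'$ is a second such function, maximality gives $(1+\ep)g'-\ep\le g$ for all $\ep>0$. By symmetry $g'=g$, and the invariance follows.

For continuity we use Walsh's translation argument. Fix $\ep>0$. For all small $\rho$, and then all sufficiently small $b\in\bC^n$,
$$(1+\ep)\,g(z+b)-\ep\le g(z)\quad\text{for }z\in S_\rho\cup S_{1-\rho}.$$
On $S_\rho$ this follows from (\ref{e-as}), because the denominator there is continuous. On $S_{1-\rho}$ it follows from the boundary values. By maximality the inequality holds between the two spheres. Hence $g$ is lower semicontinuous on $B_1^*$.
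\end{proof}

The cone $\{P=0\}$ consists of the rays on which $g/L$ does not tend to zero. So different hypersurfaces give different solutions, and for a fixed mass we obtain families of arbitrarily large dimension.

\begin{example}
Take $n=3$, $m=2$, $P=z_1$, $\nu=0$ and $a=\lambda=1$. Then
$$u=\tfrac12\log\big(|z_1|^2+e^{-1/|z|^2}\big)+|z|^2$$
is $2$-subharmonic near the origin, with $\nu_u=0$ and $\tau_u=1$. It has toric symmetry, $e^{2u}$ is smooth, and $u\ge\log|z_1|$.
\end{example}

\begin{example}
The Wolff potential of $\delta_0$ for $H_m$ is comparable to $|z|^{-\gamma}$. For $\nu=0$, the solution $g$ has size $|z|^{-\beta}$ on $\{P=0\}$ and size $\log(1/|z|)$ on every other ray. Hence neither half of Labutin's two-sided potential estimate \cite{La} extends to the complex Hessian operators.
\end{example}

\section{The general case}

We now drop all symmetry assumptions. The function $L$ is not $m$-subharmonic, so it cannot be used as a barrier in the comparison principle. We use instead that a maximal function which nearly touches a strict $\cC$-subsolution stays close to it on a set of definite volume.

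\subsection{A volume estimate}
The proof of the next lemma follows the $C^0$ estimate of \cite{Bl2} and \cite{Sz}. We need the dependence on $s$.

\begin{lemma}\label{lem-abp}
Let $D$ be the ball of radius $1/4$ about $z_0$, and $0<s\le1$. Let $u$ be bounded, $m$-subharmonic and maximal near $\overline D$. Let $\phi$ be smooth on $\overline D$, with $|\phi''|\le C_0$ and $\phi''-sI\in\cC$. If $u\ge\phi$ on $\overline D$ and $u(z_0)\le\phi(z_0)+s/100$, then
$$\operatorname{vol}\{z\in D:\ u\le\phi+s\}\ge c\,s^{2nm},\qquad c=c(n,C_0)>0 .$$
\end{lemma}

\begin{proof}
Let $u_j\downarrow u$ be mollifications. By (e), solve $\sigma_m(h_j'')=j^{-m}$ in $D$ with $h_j=u_j$ on $\partial D$. By (b) and (\ref{e-mon}),
$$h_j\ge u_j+\big(|z-z_0|^2-\tfrac1{16}\big)/j\ge u-1/j .$$
Let $\tilde h_j$ be $\max\{h_j,u_j\}$ in $D$ and $u_j$ outside. The functions $(\sup_{k\ge j}\tilde h_k)^*$ decrease to an $m$-subharmonic function equal to $u$ outside $\overline D$. By maximality it is at most $u$. Thus $h_j\to u$ pointwise on $D$.

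Put $w:=h_j-\phi+\frac s2|z-z_0|^2$. For large $j$ we have $w(z_0)<s/64$, while $w\ge s/32$ on $\partial D$. So for each $b\in\bR^{2n}$ with $|b|\le s/16$, the function $w-b\cdot(z-z_0)$ attains its minimum in the interior of $D$. Let $Z$ be the set of all these minimum points. On $Z$ we have $w\le s/32$, and the real Hessian $D^2w$ is non-negative. The area formula gives
$$c\,s^{2n}\le\int_Z\det D^2w\le C\int_Z|w''|^{2n}.$$
On $Z$ we also have $h_j''=(\phi''-\frac s2I)+w''$, with $w''\ge0$ and $\sigma_m(h_j'')<1$. Lemma \ref{lem-lin} forces $|w''|\le Cs^{1-m}$ there. Hence $\operatorname{vol}Z\ge cs^{2nm}$. Finally $u\le h_j+1/j\le\phi+s$ on $Z$ for large $j$.
\end{proof}

\subsection{A priori estimates}
In this subsection $u\in\cS(B_1)$ is non-positive and maximal on $B_1^*$. For $\ep>0$ define
$$\phi_\ep:=K+\ep^{1-\kappa}K_\alpha+\ep L,\qquad \kappa:=\frac1{2nm},\qquad\alpha:=\beta-\kappa(\beta-\gamma).$$
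The middle term compensates for the fact that $L''$ lies on the boundary of $\cC$.

\begin{lemma}\label{lem-3s}
There is $\Lambda_0>0$, depending on $u$, with the following property. For all $\ep>0$ and $0<\rho<1/8$, if $u\ge\Lambda_0\phi_\ep$ on $\{\rho\le|z|\le2\rho\}$, then $u\ge\Lambda_0\phi_\ep$ on $\{\rho\le|z|\le1/2\}$.
\end{lemma}

\begin{proof}
Take $\Lambda_0$ so large that $u\ge\Lambda_0K$ on $\{1/4\le|z|\le1/2\}$. Let $\Lambda<\infty$ be the supremum of $u/\phi_\ep$ on $\{\rho\le|z|\le1/2\}$, and suppose $\Lambda>\Lambda_0$. Choose $z_1$ where the quotient is close to $\Lambda$. Then $r:=|z_1|$ lies in $(2\rho,1/4)$. Put $z_0:=z_1/r$, $x:=\ep r^{\gamma-\beta}$, and
$$\hat u:=\frac{u^{[r]}}{\Lambda(1+x)},\qquad \psi:=\frac{\phi_\ep^{[r]}}{1+x}=\frac{K+x^{1-\kappa}K_\alpha+xL}{1+x}.$$
On the shell $\{3/4\le|z|\le5/4\}$ we have $\hat u\ge\psi$ and $|\psi''|\le C_0(n,m)$.

Choose $c_0=c_0(n,m)\in(0,1]$ such that, on this shell, $K,L\le-2c_0$ and both $K''-c_0I$ and $K_\alpha''-c_0I$ lie in $\cC$. Since $1+x^{1-\kappa}\ge(1+x)^{1-\kappa}$, we get
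$$\psi''-sI\in\cC\quad\text{and}\quad\psi+s\le-c_0,\qquad\text{where } s:=c_0(1+x)^{-\kappa}.$$
For fixed $\ep$ and $\rho$, the number $s$ has a positive lower bound. So $z_1$ can be chosen with $\hat u(z_0)\le\psi(z_0)+s/100$.

By Lemma \ref{lem-abp}, $\hat u\le-c_0$ on a subset of $B_2$ of volume at least $cs^{2nm}=c'/(1+x)$. The factors $1+x$ cancel, and we obtain
$$\Lambda\le C(n,m)\sup_{0<r\le1/4}\int_{B_2}|u^{[r]}| .$$
The right side is finite by Lemma \ref{lem-tan}, and is independent of $\ep$ and $\rho$. Choosing $\Lambda_0$ larger than it gives a contradiction.
\end{proof}

\begin{prop}\label{prop-bo}
If $\lambda_u=0$, then $u=\nu_uK+O(1)$ near the origin.
\end{prop}

\begin{proof}
Put $M(\rho):=\sup_{S_\rho}(-u)$. By maximality, $u\ge-M(\rho)-M(1/2)$ on $\{\rho\le|z|\le1/2\}$. So Lemma \ref{lem-3s} applies with
$$\ep=\Lambda_0^{-1}\beta(2\rho)^\beta\big(M(\rho)+M(1/2)+1\big).$$
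Since $\lambda_u=0$, this tends to zero along a sequence $\rho\to0$. Hence $u\ge\Lambda_0K$ on $B_{1/2}^*$.

Thus $\Lambda:=\limsup_{z\to0}u/K$ is finite. Suppose $\Lambda>\nu_u$. Take $z_j\to0$ with $u(z_j)/K(z_j)\to\Lambda$, and put
$$r_j:=|z_j|,\qquad\Lambda_j:=\sup_{B^*_{2r_j}}u/K,\qquad\hat u_j:=u^{[r_j]}/\Lambda_j .$$
Then $\Lambda_j\to\Lambda$, $\hat u_j\ge K$ on $B_2^*$, and $(\hat u_j-K)(z_j/r_j)\to0$. Fix $s\in(0,c_0]$ with $(\nu_u/\Lambda)K\ge K+2s$ on the shell $\{3/4\le|z|\le5/4\}$. By Lemma \ref{lem-abp}, for large $j$ we have $\hat u_j\le K+s$ on a subset of the shell of volume at least $cs^{2nm}$. This contradicts the convergence $\hat u_j\to(\nu_u/\Lambda)K$ in $L^1$ given by Lemma \ref{lem-tan}.

So for each $\delta>0$ we have $u\ge(\nu_u+\delta)K$ near the origin. By maximality, $u\ge(\nu_u+\delta)K-M(1/2)$ on $B_{1/2}^*$. Let $\delta\to0$ and combine with (\ref{e-up}).
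\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm-gap}
If $u\in\cS(B_R)$ and $\lambda_u=0$, then $\tau_u=\nu_u^m$.
\end{theorem}

\begin{proof}
The Green function $g$ of $u$ satisfies $g\ge u-C$ near the origin, so $\lambda_g=0$. By Lemma \ref{lem-gr} and Proposition \ref{prop-bo}, $g=\nu_uK+O(1)$. Lemma \ref{lem-cmp} then gives $\tau_u=\tau_g=\nu_u^m$.
\end{proof}

\begin{theorem}\label{thm-bo}
Let $u\in\cS(B_R)$, and suppose $H_m(u)\le H_m(w)$ on $B_R^*$ for a bounded $m$-subharmonic $w$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda_u=0$;
\item[(ii)] $\tau_u=\nu_u^m$;
\item[(iii)] $u=\nu_uK+O(1)$ near the origin.
\end{enumerate}
\end{theorem}

By Dinew and Ko\l odziej \cite{DK}, every non-negative density in $L^p(B_R)$ with $p>n/m$ is the Hessian measure of a bounded $m$-subharmonic function. So this statement contains Theorem \ref{i3}.

\begin{proof}
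Theorem \ref{thm-gap} gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) holds because $\gamma<\beta$. Assume (ii), and let $g$ be the Green function of $u$. By Lemma \ref{lem-gr}, it is enough to show that $g=\nu_uG$.

Put $p_k:=\max\{g,-k\}$ and $q_k:=\max\{\nu_uG,-k\}$, so that $p_k\le q_k$. For large $k$, both Hessian measures have total mass $\nu_u^m$, and their supports shrink to the origin. If $\nu_u=0$, then $p_k=0$ by (b), and we are done.

Let $\nu_u>0$. Integrating by parts and discarding non-negative mixed terms, we get
$$\int_{B_1}\frac{1-|z|^2}{2}\,\big(H_m(p_k)-H_m(q_k)\big)\ge\int_{B_1}(q_k-p_k)\,(dd^cq_k)^{m-1}\wedge\omega_e^{n-m+1}.$$
The left side tends to zero. Since $\sigma_{m-1}(K'')>0$, we conclude that $g=\nu_uG$ almost everywhere, and hence everywhere.
\end{proof}

In particular, under the hypothesis of Theorem \ref{thm-bo}, $u$ is bounded near the origin if and only if $\nu_u=\lambda_u=0$. Also, $G$ is the only solution of $H_m(u)=\delta_0$ in $\cS(B_1)$ with zero boundary values and $\lambda_u=0$. Indeed, such a solution is $G+O(1)$, and the uniqueness argument of Theorem \ref{thm-ex} applies.

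\section{Other cones}

Let $\Gamma\subset\bR^n$ be a closed, convex, symmetric, semialgebraic cone with $[0,\infty)^n\subsetneq\Gamma\subsetneq\bR^n$. We identify it with the convex cone of Hermitian forms whose eigenvalues lie in $\Gamma$. In this section $\gamma\in(0,\infty)$ denotes the largest number with $(1,\dots,1,-\gamma/2)\in\Gamma$.

We say that \emph{B\^ocher's theorem holds for $\Gamma$} if every continuous viscosity solution of $u''\in\partial\Gamma$ on a punctured ball that is bounded above equals $\nu K_\gamma+O(1)$ near the origin, for some $\nu\ge0$.

\begin{theorem}\label{thm-cone}
B\^ocher's theorem holds for $\Gamma$ if and only if $(0,\dots,0,1)$ is an interior point of $\Gamma$.
\end{theorem}

\begin{proof}
The equation reads $\sup\{s:u''-sI\in\Gamma\}=0$. If $(0,\dots,0,1)$ is interior, this operator is positively homogeneous and uniformly elliptic. Armstrong, Sirakov and Smart \cite{ASS} proved that, for such an operator, a solution bounded on one side near a puncture is either bounded or differs by $O(1)$ from a multiple of a fundamental solution. They also proved that fundamental solutions are unique up to normalization. Here the one tending to $-\infty$ is $K_\gamma$.

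Suppose now that $(0,\dots,0,1)\in\partial\Gamma$. A supporting functional at this point does not involve the last coordinate. So the closure $\Gamma'$ of the projection of $\Gamma$ to $\bR^{n-1}$ is a proper convex cone. By interlacing of eigenvalues, restriction to a hyperplane maps $\Gamma$ into $\Gamma'$. Let $\beta\in[\gamma,\infty)$ be the largest number with $(1,\dots,1,-\beta/2)\in\Gamma'$. Define $L$, $\cC$ and $V$ as before, with $\Gamma'$ in place of $\Gamma_{m-1}$, and with $P=z_1$ and $a=\lambda=1$.

Let $|A|\le C_0$, $A-sI\in\cC$ and $|e|=1$. As $T\to\infty$, one eigenvalue of $A+Tee^*$ tends to infinity, and the others tend uniformly to those of $A|_{e^\perp}$. By compactness, there is a least $T(s)\in[0,\infty)$ such that $A+T(s)ee^*\in\Gamma$ for all such $A$ and $e$. The function $T(s)$ is semialgebraic, so it is bounded by a power of $1/s$ as $s\to0$. This replaces Lemma \ref{lem-lin}, and the proof of Lemma \ref{lem-bar} goes through with $(\Gamma,\Gamma')$ in place of $(\Gamma_m,\Gamma_{m-1})$.

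Thus $V+|z|^2$ is a subsolution and $V-|z|^2+2R^2$ is a supersolution on $B_R^*$. They are ordered and agree on $S_R$. Perron's method gives a function $g$ between them such that $g^*$ is a subsolution and $g_*$ is a supersolution. For $\ep>0$, the subsolution $g^*+\ep K_\gamma$ lies below $g_*$ on $S_R$ and near the origin. By the comparison principle for such equations \cite{HL09}, it lies below $g_*$ on $B_R^*$. Hence $g$ is a continuous solution with
$$g=\max\{\log|z_1|,L\}+O(1).$$
On the $z_1$-axis it equals $\log|z_1|+O(1)$, so it is not of the form $\nu K_\gamma+O(1)$.
\end{proof}

\end{document}
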